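\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{{\operatorname{T}_{\rr\cc}}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\eps}{\varepsilon}

\title[Gr\"obner Bases for $3\times n$ Transportation Polytopes]
{Quadratic Gr\"obner Bases for $\mathbf{3\times n}$ Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric ideal of a $3\times n$ transportation polytope is generated by
quadrics and one cubic for each face of Birkhoff type. So it is
quadratically generated whenever the polytope is smooth.

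If at most two column sums equal $1$, the ideal has a squarefree quadratic
initial ideal. This condition on the column sums is best possible. The
result carries over to flow polytopes with three sources.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The following problem goes back to B{\o}gvad and Sturmfels
\cite[Conjecture~2.9]{StEq}.

\begin{question}
Is the toric ideal $I_P$ of a smooth lattice polytope $P$ generated by
quadrics? Does it have a quadratic Gr\"obner basis?
\end{question}

Transportation polytopes are a natural test case. Their ideals are generated
in degree at most three \cite{YOT,KOT,DJ1}, and the Birkhoff polytope $B_3$
needs a cubic. Haase and Paffenholz \cite{HP} proved that $B_3$ is the only
$3\times3$ example which does. They also constructed quadratic (that is,
regular, unimodular and flag) triangulations of all $3\times 3$
transportation polytopes other than the multiples of $B_3$.

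Since then, Ohsugi and Hibi \cite{OHnested} have found quadratic Gr\"obner
bases for the proper multiples of $B_3$. Domokos and Jo\'o \cite{DJ2,DJ3}
settled both parts of the question for flow polytopes of dimension at most
four. Smooth $3\times4$ transportation polytopes have quadratic
triangulations \cite{HPPS}. Let $T(3,n)$ have row sums $n$ and column sums
$3$. Corey and Payne \cite{CP} recently triangulated $T(3,4)$ and $T(3,5)$
by computer search; $T(3,5)$ was the hardest case in their treatment of the
smooth reflexive polytopes of dimension at most nine. These results on
quadrics all concern bounded dimension.

\subsection{Results}
We treat three rows and any number of columns. Call a column with sum $1$ a
\emph{unit column}. In Section~\ref{sec:gen} we find all cubic generators.
They come from the obvious copies of $B_3$ in the boundary, the Birkhoff
faces defined in \S\ref{sec:background}.

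\begin{theorem}\label{thm:gen}
Let $\T$ be a $3\times n$ transportation polytope. A minimal homogeneous
generating set of $I_\T$ consists of quadrics and exactly as many cubics as
$\T$ has Birkhoff faces. In particular, $I_\T$ is quadratically generated if
$\T$ is smooth.
\end{theorem}

Our main result is proved in Section~\ref{sec:GB}.

\begin{theorem}\label{thm:GB}
Let $\T$ be a $3\times n$ transportation polytope. Then $I_\T$ has a
squarefree initial ideal generated in degree at most three. If there are at
most two unit columns, then $I_\T$ has a squarefree quadratic initial ideal,
and $\T$ has a quadratic triangulation.
\end{theorem}

The hypothesis on $\cc$ is sharp. If $\cc$ has three entries equal to $1$,
then the row sums $\rr=(\sum_jc_j-2,1,1)$ give a Birkhoff face, so $I_\T$ is
not even generated by quadrics.

For $n=3$ the theorem covers everything except $B_3$. It also covers
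$T(3,n)$ for every $n$, and every proper multiple of every $3\times n$
transportation polytope. The term order is explicit, and no computer is
involved. In Section~\ref{sec:flow} we pass to arbitrary networks.

\begin{theorem}\label{thm:flow}
Consider a non-empty flow polytope of an acyclic directed graph. If at most
three vertices have a supply, and at most two vertices have demand exactly
$1$, then it has a quadratic triangulation.
\end{theorem}

Domokos and Jo\'o \cite[Question~1.2]{DJ3} ask whether all flow polytopes
have cubic Gr\"obner bases, which ones are quadratically generated, and
which have quadratic Gr\"obner bases. For $3\times n$ transportation
polytopes we answer the first two questions completely and the third in
part. We do not obtain quadratic Gr\"obner bases for all smooth ones; see
Section~\ref{sec:outlook}.

\subsection{Background}\label{sec:background}

\subsubsection*{Transportation Polytopes}
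Let $\rr\in\Z_{\ge0}^m$ and $\cc\in\Z_{>0}^n$ have the same coordinate sum.
The polytope $\T$ consists of the non-negative $m\times n$ matrices with row
sums $\rr$ and column sums $\cc$. Except in Section~\ref{sec:flow} we have
$m=3$. We write $e_1,e_2,e_3$ for the unit vectors and $\one$ for their sum.

\subsubsection*{Toric Ideals}
Take one variable $x_A$ for each lattice point $A$ of a lattice polytope
$P$. The \emph{sum} of a monomial $x_{A_1}\cdots x_{A_d}$ is the vector
$(d,A_1+\dots+A_d)$. The ideal $I_P$ is spanned by the differences of
monomials with equal sums. For any term order, the smallest monomial with a
given sum is the only one outside $\ini(I_P)$. This gives a criterion.

\begin{lemma}\label{lem:criterion}
Let $J\subseteq\ini(I_P)$ be a monomial ideal. If distinct monomials outside
$J$ have distinct sums, then $J=\ini(I_P)$. \qed
\end{lemma}

\subsubsection*{Triangulations}
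All our polytopes are flow polytopes. By total unimodularity
\cite[\S19]{Sch}, every lattice point of $dP$ is therefore a sum of $d$
lattice points of $P$. Such a polytope has a quadratic triangulation if and
only if $I_P$ has an initial ideal generated by squarefree quadratic
monomials \cite[Corollaries~8.4 and~8.9]{StGB}.

\subsubsection*{Birkhoff Faces}
Choose three unit columns. Suppose that the other columns are partitioned
into possibly empty sets $J_1,J_2,J_3$ with $\sum_{j\in J_i}c_j=r_i-1$. The
matrices in $\T$ whose $j$th column is $c_je_i$ for all $j\in J_i$ form a
face isomorphic to $B_3$. We call it a \emph{Birkhoff face}. Its six lattice
points satisfy a single relation, which equates the product over the even
permutations with the product over the odd ones.

\subsubsection*{Hexagon Cubics}
Let $1<j<n$ with $c_j=1$, and write $\rr=\alpha+\one+\gamma$ with
$\alpha,\gamma\in\Z^3$. For $p,q\in\{1,2,3\}$, let $L_p$ and $R_q$ be
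non-negative integer matrices such that
\begin{itemize}
\item $L_p$ has column sums $c_1,\dots,c_{j-1}$ and row sums $\alpha+e_p$;
\item $R_q$ has column sums $c_{j+1},\dots,c_n$ and row sums $\gamma+e_q$.
\end{itemize}
If $(p,t,q)$ is a permutation of $(1,2,3)$, the block matrix
$[L_p|e_t|R_q]$ lies in $\T$. Thus $I_\T$ contains the \emph{hexagon cubic}
\begin{equation}\label{eq:hex}\tag{$\ast$}
\prod_{(p,t,q)\text{ even}}x_{[L_p|e_t|R_q]}\;-\;
\prod_{(p,t,q)\text{ odd}}x_{[L_p|e_t|R_q]} .
\end{equation}
Theorems~\ref{thm:gen} and~\ref{thm:GB} both rest on the following
statement. Its proof in Section~\ref{sec:GB} does not use
Section~\ref{sec:gen}.

\begin{proposition}\label{prop:basis}
For a suitable term order, $I_\T$ has a Gr\"obner basis consisting of
quadratic binomials with squarefree leading terms and of hexagon cubics.
\end{proposition}

\section{Quadratic Generation}\label{sec:gen}

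By Proposition~\ref{prop:basis}, we have to decide which hexagon cubics
follow from quadrics. We do so by trading entries between the blocks.

\begin{lemma}\label{lem:blocks}
Let $L_1,L_2,L_3$ be non-negative integer matrices with three rows and the
same positive column sums $c_u$. Suppose that $L_p$ has row sums
$\alpha+e_p$. Then one of the following holds.
\begin{enumerate}
\item For some permutation $(p,q,t)$ we have $L_p+L_q=L'+L''$, where $L'$
and $L''$ are non-negative integer matrices with column sums $c_u$ and with
row sums $\alpha+e_p+e_q-e_t$ and $\alpha+e_t$, respectively.
\item There is a unit column in which $L_p$ equals $e_p$ for all $p$. Every
other column is the same in all three matrices and has only one non-zero
entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a permutation $(p,q,t)$. Suppose that in some column $u$ the matrix
$L_p$ is positive in row $t$, and $L_q$ is positive in a row $i\ne t$. We
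show that (1) holds with $L'=L_p+D$ and $L''=L_q-D$ for a suitable $D$.
Write $E_{iu}$ for the matrix units.

If $i=q$, take $D=E_{qu}-E_{tu}$. Now let $i=p$. Row $q$ has a larger sum in
$L_q$ than in $L_p$, so $(L_q)_{qv}>(L_p)_{qv}$ for some column $v$. As the
column sums agree, $(L_p)_{tv}>0$ or $(L_p)_{pv}>0$. In the first case take
$D=E_{qv}-E_{tv}$. In the second take $D=E_{pu}-E_{tu}+E_{qv}-E_{pv}$. In
every case $D$ has column sums $0$ and row sums $e_q-e_t$, and $L'$ and
$L''$ are non-negative.

Now assume that (1) fails. Then, for every permutation $(p,q,t)$,
\[
(L_p)_{tu}>0\quad\Longrightarrow\quad
\text{column $u$ of $L_q$ equals }c_ue_t .
\]
Suppose that $(L_p)_{tu}>0$. Using the implication twice, we see that column
$u$ equals $c_ue_t$ in both $L_q$ and $L_p$. The same is true in $L_t$,
since a positive entry in row $p$ or $q$ would force a different column in
$L_q$ or $L_p$. So each column $u$ is either the same multiple of a unit
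vector in all three matrices, or it equals $c_ue_p$ in $L_p$ for all $p$.
Comparing the first row sums of $L_1$ and $L_2$ shows that the $c_u$ of the
second kind add up to $1$. This is (2).
\end{proof}

Consider a hexagon cubic \eqref{eq:hex} whose left blocks satisfy (1). After
renumbering the rows, $L_1+L_2=L'+L''$. Abbreviate $[L|e_t|R_q]$ by
$[L,t,q]$. All matrices in the relations
\begin{align*}
[L_1,2,3]+[L_2,3,1]&=[L',3,3]+[L'',2,1],\\
[L'',2,1]+[L_3,1,2]&=[L'',1,2]+[L_3,2,1],\\
[L',3,3]+[L'',1,2]&=[L_1,3,2]+[L_2,1,3]
\end{align*}
lie in $\T$. Applied in this order, the relations turn one term of
\eqref{eq:hex} into the other. They are a block version of the argument in
\cite{HP}. By symmetry, \eqref{eq:hex} also follows from quadrics if the
right blocks satisfy (1). If both triples of blocks satisfy (2), then
\eqref{eq:hex} is the relation of a Birkhoff face. Hence $I_\T$ is generated
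by quadrics and the cubics of the Birkhoff faces.

Conversely, let $F$ be a Birkhoff face. A monomial with the same sum as the
terms of its cubic involves only lattice points of $F$, because $F$ is a
face. These points satisfy no quadratic relation, so the cubic is not
generated by quadrics. Different Birkhoff faces have different barycenters,
so their cubics have different sums and are linearly independent modulo the
ideal of the quadrics.

Finally, all faces of a smooth polytope are simple, and $B_3$ is not. This
proves Theorem~\ref{thm:gen}. \qed

\section{Quadratic Gr\"obner Bases}\label{sec:GB}

As in \cite{HP}, we first subdivide by hyperplanes and then refine. However,
we slice along partial row sums and not along entries. This matters: no
triangulation of $T(3,4)$ or $T(3,5)$ that refines the slicing along all
entries is flag \cite[Proposition~4.1]{CP}.

Our cells are chains of bipartite graphs on $3+3$ vertices, glued in the
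manner of toric fiber products \cite{Sul}. For a single bipartite graph, the
obstruction to a quadratic Gr\"obner basis is a chordless cycle of length at
least six \cite{OHbip}. We show that such a cycle needs a unit column, and
we give one order which handles all the other graphs at once.

\subsection{The Term Order}
For $A\in\T$ and $0\le j\le n$, let $a_j(A)\in\R^3$ be the sum of the first
$j$ columns. We view a lattice point $A$ as a walk from $a_0=0$ to
$a_n=\rr$, with \emph{positions} $a_j(A)$ and \emph{steps}
$(a_{j-1}(A),a_j(A))$. Put
\begin{gather*}
w_1(A)=\sum_{j=1}^n\|a_j(A)\|^2,\qquad
w_2(A)=\sum_{j=1}^n a_{j-1}(A)^{\mathsf T}M\,a_j(A),\\
\text{where}\quad
M=\begin{bmatrix}1&1&-1\\-1&1&1\\1&-1&-2\end{bmatrix}.
\end{gather*}
Order the lattice points lexicographically by the vectors
$(a_1,\dots,a_n)\in\Z^{3n}$. We compare monomials first by degree, then by
total $w_1$, and then by total $w_2$. Ties are broken reverse
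lexicographically: look at the smallest variable whose exponents differ; the
monomial with the higher exponent is the smaller one.

Let $J$ be generated by all squarefree quadratic monomials in $\ini(I_\T)$
and by the leading terms of the hexagon cubics. Fix monomials
$\mm,\mm'\notin J$ with the same sum. By Lemma~\ref{lem:criterion},
Proposition~\ref{prop:basis} follows once we show that $\mm=\mm'$. We
compare positions, then steps, and then whole walks.

\subsection{The Positions}\label{sec:positions}
A \emph{unit triangle} is a set
$\{\alpha+\eps e_1,\alpha+\eps e_2,\alpha+\eps e_3\}$ with $\alpha\in\Z^3$
and $\eps=\pm1$.

\begin{lemma}\label{lem:positions}
For each $j$, the factors of $\mm$ and of $\mm'$ have the same multiset of
$j$th positions. These positions lie in a unit triangle.
\end{lemma}

\begin{proof}
Form a network with nodes $(i,j)$, a supply $r_i$ at $(i,n)$, and one sink
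of demand $c_j$ for each column $j$. A matrix $A\in\T$ defines a flow: send
$A_{ij}$ from $(i,j)$ to the $j$th sink, and send the $i$th coordinate of
$a_j(A)$ from $(i,j+1)$ to $(i,j)$.

Let $A,A'$ be lattice points. By the integrality of network flows, we can
round the flow of $(A+A')/2$ up or down on every arc so as to obtain the
flow of a lattice point $B\in\T$. Then $B'=A+A'-B$ is such a rounding as
well, so $B'\in\T$ and $\|a_j(B)-a_j(B')\|_\infty\le1$ for all $j$. If
$\|a_j(A)-a_j(A')\|_\infty\ge2$ for some $j$, strict convexity gives
$w_1(B)+w_1(B')<w_1(A)+w_1(A')$. In that case $x_Ax_{A'}\in J$.

So the $j$th positions of the factors of $\mm$ differ by at most $1$ in each
coordinate. They lie in $\lfloor\bar a\rfloor+\{0,1\}^3$, where $\bar a$ is
their mean, and they have equal coordinate sums. Hence they lie in a unit
triangle that can be chosen in terms of $\bar a$ alone. Their multiplicities
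are given by the barycentric coordinates of $\bar a$. The same applies to
$\mm'$, which has the same mean.
\end{proof}

\subsection{The Steps}
Fix $j$. Let $\{\alpha+\eps e_p\}$ and $\{\beta+\eps'e_q\}$ be the triangles
of Lemma~\ref{lem:positions} at times $j-1$ and $j$, and put
$l=\beta-\alpha$. A step from the $p$th vertex to the $q$th vertex
corresponds to the column
\[
y_{pq}=l-\eps e_p+\eps'e_q ,
\]
which has sum $c_j$. Let $\Gamma\subseteq K_{3,3}$ be the bipartite graph of
all pairs $(p,q)$ with $y_{pq}\ge0$. We identify its perfect matchings with
permutations.

\begin{lemma}\label{lem:graph}
Suppose that $\Gamma$ has two disjoint perfect matchings. Then $\Gamma$
contains all edges $(p,q)$ with $p\ne q$. If it contains no other edge, then
$\eps=1$, $\eps'=-1$, $l=\one$ and $c_j=1$.
\end{lemma}

\begin{proof}
Fix $i$. Among the six edges of the two matchings, there is one with
$p=i\ne q$, one with $p\ne i=q$, and one with $p\ne i\ne q$. Therefore
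\[
l_i-\eps\ge0,\qquad l_i+\eps'\ge0,\qquad l_i\ge0 .
\]
So the $i$th coordinate of $y_{pq}$ can be negative only if $p=q=i$. In that
case it equals $l_i-\eps+\eps'$, and this is negative only if $\eps=1$,
$\eps'=-1$ and $l_i=1$. If this happens for all $i$, then $c_j=3-2=1$.
\end{proof}

Suppose that two walks use the edges $(p,q)$ and $(p',q')$ in their $j$th
steps, and that $(p,q')$ and $(p',q)$ are also edges of $\Gamma$. Then we
can \emph{exchange tails}: each walk keeps its positions up to time $j-1$
and takes those of the other walk from time $j$ on. This gives two lattice
points with the same sum and the same total $w_1$. In the total $w_2$, only
the $j$th summands change.

The edge $(p,q)$ contributes $\eps\eps'M_{pq}$ to $w_2$, plus terms that
depend on $p$ alone or on $q$ alone. Up to a common constant, a permutation
$\pi$ therefore has \emph{weight} $\eps\eps'\sum_pM_{p,\pi(p)}$. The sums
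are as follows.
\[
\begin{array}{c|ccc|ccc}
\pi&\mathrm{id}&(123)&(132)&(23)&(13)&(12)\\\hline
\sum_pM_{p,\pi(p)}&0&3&-3&1&1&-2
\end{array}
\]

\begin{lemma}\label{lem:steps}
The factors of $\mm$ and of $\mm'$ have the same multiset of $j$th steps.
\end{lemma}

\begin{proof}
The two multisets are multigraphs supported on $\Gamma$. They have the same
vertex degrees by Lemma~\ref{lem:positions}. If they differ, $\Gamma$
contains a cycle of length four or six whose edges are used alternately by
$\mm$ and by $\mm'$.

\emph{A cycle of length four.} Its two halves extend, by the same third
pair, to permutations of opposite parity. By the table, these have different
weights. Exchanging tails in the heavier half lowers $w_2$. So $\mm$ or
$\mm'$ lies in $J$, a contradiction.

\emph{A cycle of length six, when $\Gamma$ has an edge $(i,i)$.} The two
halves are disjoint perfect matchings. By Lemma~\ref{lem:graph}, $\Gamma$
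contains both $3$-cycles and the transposition fixing $i$. For either sign
of $\eps\eps'$, the $3$-cycles have weights $3$ and $-3$, and all
transpositions have weights in $[-2,2]$. Thus:
\begin{itemize}
\item every transposition is heavier than the light $3$-cycle;
\item the heavy $3$-cycle is heavier than the transposition fixing $i$;
\item if $\Gamma$ contains the identity, then $\Gamma=K_{3,3}$, and the
identity is heavier than some transposition.
\end{itemize}
So every perfect matching of $\Gamma$, except the light $3$-cycle, is
heavier than a perfect matching of $\Gamma$ of opposite parity. Two
permutations of opposite parity in $S_3$ differ in exactly two edges. At
least one half of our cycle is not the light $3$-cycle, and there an
exchange of two tails lowers $w_2$. Again $\mm$ or $\mm'$ lies in $J$.

\emph{A cycle of length six, when $\Gamma$ has no edge $(i,i)$.} By
Lemma~\ref{lem:graph} we have $c_j=1$ and $y_{pq}=\one-e_p-e_q$. Also
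$1<j<n$, because three different positions occur at each of the times $j-1$
and $j$. The two halves are the two $3$-cycles. The three factors on the
heavier half have the form $[L_p|e_t|R_q]$, where $L_p$ has row sums
$\alpha+e_p$ and $R_q$ has row sums $\rr-\alpha-\one+e_q$. Their product is
one term of a hexagon cubic. The other term uses the lighter half, so it has
the same $w_1$ and smaller $w_2$. Once more $\mm$ or $\mm'$ lies in $J$.
\end{proof}

\subsection{The Walks}
Cancel the common factors of $\mm$ and $\mm'$, and suppose that something
remains. The remaining monomials still lie outside $J$, and they still have
the same steps at each time.

Let $A$ be the smallest lattice point that occurs in either of them, say in
$\mm$. Let $B$ be a factor of $\mm'$ whose walk agrees with that of $A$ for
as long as possible, and let $j$ be the first time with $a_j(B)\ne a_j(A)$.
Some factor $B'$ of $\mm'$ has the same $j$th step as $A$, and $B'\ne B$.
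The walks $B$ and $B'$ meet at time $j-1$. Exchanging their tails gives
walks $C$ and $C'$, where $C$ agrees with $A$ up to time $j$. The steps are
only redistributed, so the totals of $w_1$ and $w_2$ do not change.

Both $B$ and $B'$ are larger than $A$, and both first differ from $A$ at a
time $\le j$. Hence $C$ is smaller than both of them. It follows that
$x_Cx_{C'}\prec x_Bx_{B'}$, so $x_Bx_{B'}\in J$. This contradiction shows
that $\mm=\mm'$, and Proposition~\ref{prop:basis} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
Both terms of a hexagon cubic are squarefree, which gives the first claim.
If there are at most two unit columns, permute the columns so that
$c_j\ge2$ for $1<j<n$. Then there are no hexagon cubics.
\end{proof}

\section{Flow Polytopes}\label{sec:flow}

Let $G$ be an acyclic directed graph with vertices $v_1,\dots,v_m$ of
supplies $r_1,\dots,r_m$, and other vertices $u_1,\dots,u_n$ of demands
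$c_1,\dots,c_n$. Flow is conserved at all remaining vertices. The flow
polytope $F$ is the set of non-negative flows that meet these conditions.
Theorem~\ref{thm:flow} follows from Theorem~\ref{thm:GB} and the next
statement, which holds for every $m$.

\begin{proposition}\label{prop:reduce}
If $F$ is non-empty and $\T$ has a quadratic triangulation, then so has $F$.
\end{proposition}

We use two known results. Add to $G$ a source with arcs to all $v_i$ and a
sink with arcs from all $u_j$. Delete the arcs that lie on no
\emph{route}, that is, on no directed path from the source to the sink.
\begin{enumerate}
\item[(a)] Danilov, Karzanov and Koshevoy \cite{DKK} define a symmetric
relation on routes, called coherence. The sets of pairwise coherent routes
form a regular unimodular triangulation of the cone of non-negative flows
from the source to the sink. So the routes can be given heights with the
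following property. Every non-negative integer flow $f$ has exactly one
decomposition $\mu(f)$ into pairwise coherent routes, and this is its unique
decomposition of least total height.
\item[(b)] Let $Q$ have a quadratic triangulation, and let $\ell\le\ell'$ be
integral affine functions on $Q$. Then the chimney
$\{(x,t):x\in Q,\ \ell(x)\le t\le\ell'(x)\}$ has a quadratic triangulation
\cite[Theorem~2.8]{HPPS}.
\end{enumerate}
Berggren \cite{Ber} also extends the construction in (a) to general supplies
and demands; the resulting unimodular triangulations need not be flag
\cite{CP}.

\begin{proof}
For a non-negative vector $\nu$ indexed by the routes, let $N(\nu)_{ij}$ be
its total on the routes that enter $G$ at $v_i$ and leave it at $u_j$. Put
$\widetilde T=\{\nu\ge0:N(\nu)\in\T\}$. This is a flow polytope of a
bipartite multigraph. It is an iterated chimney over the face of $\T$ on
which the entries without routes vanish. Indeed, for each $(i,j)$ we adjoin
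the coordinates of all its routes but the last, one at a time. Each of them
ranges from $0$ to $N_{ij}$ minus those already adjoined. Faces inherit
quadratic triangulations, so by (b) the ideal $I_{\widetilde T}$ has a
squarefree quadratic initial ideal.

The map $f\mapsto\mu(f)$ is a bijection from the lattice points of $F$ to
the lattice points of $\widetilde T$ with pairwise coherent support. Compare
monomials in the $x_f$ by degree, then by the total height of the $\mu(f)$,
and then by their images under $x_f\mapsto x_{\mu(f)}$. Let $J$ be generated
by the squarefree quadratic monomials in $\ini(I_F)$. Let $\mm\notin J$, and
let $f,f'$ be factors of $\mm$.

Suppose that $\mu(f)+\mu(f')$ uses two incoherent routes. Then $f\ne f'$,
and $\mu(f+f')$ has smaller height than $\mu(f)+\mu(f')$. It is a lattice
point of $2\widetilde T$, hence a sum of two lattice points of
$\widetilde T$. These have coherent support, so they equal $\mu(g)$ and
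$\mu(g')$ with $g+g'=f+f'$. Thus $x_fx_{f'}\in J$, a contradiction. So all
routes used by $\mm$ are pairwise coherent. In particular, the sum of $\mm$
determines the sum of its image.

Suppose next that $x_{\mu(f)}x_{\mu(f')}\in\ini(I_{\widetilde T})$. Then
$f\ne f'$, and there is a smaller monomial with the same sum. It uses the
same routes, so it is the image of some $x_gx_{g'}$ with $g+g'=f+f'$ and the
same height. Again $x_fx_{f'}\in J$, a contradiction.

Hence the image of $\mm$ lies outside $\ini(I_{\widetilde T})$, and it is
determined by its sum. So $\mm$ is determined by its sum, and
Lemma~\ref{lem:criterion} gives $\ini(I_F)=J$.
\end{proof}

\section{Outlook}\label{sec:outlook}

One would like a quadratic triangulation of every smooth transportation
polytope. We have not been able to prove or disprove this, and two cases
remain.

The first is that of three rows and at least three unit columns. For these
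smooth polytopes we have quadratic generation and a squarefree cubic
Gr\"obner basis. But one unit column has to be placed in the interior of the
walk, and then our Gr\"obner basis contains hexagon cubics. In view of
Theorem~\ref{thm:gen}, it is natural to ask whether a Birkhoff face is the
only obstruction to a quadratic triangulation when there are three rows.

The second is that of four or more rows, where we do not know quadratic
generation either. The unit triangles of \S\ref{sec:positions} are then
replaced by hypersimplices, and a multiset of their vertices is no longer
determined by its sum. By Proposition~\ref{prop:reduce}, any quadratic
triangulation found in this case will carry over to all acyclic networks
with the same supplies and demands.

\end{document}
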